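\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\av}[1]{\overline{#1}}
\newcommand{\sinc}{\operatorname{sinc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{frontmatter}

\title{Exact sampling of quantum states with minimal noise or minimal support in the positive-P and Wigner representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A phase-space simulation begins with random samples of a quantum state. For Fock states, the methods in use are noisy, approximate, or dependent on weights which multiply from mode to mode. We give an exact, unweighted positive-P sampler for $\ket{n}$ which estimates the particle number with variance below $1$, compared with $n+2$ for the canonical distribution. Its total number noise is within $2$ of the least possible. We then show that every state with at most $N$ quanta per mode, however entangled, has a positive-P distribution with $|\alpha|^2=|\alpha^+|^2=N+O(\sqrt N)$, and that an excess of order $\sqrt N$ is necessary. We also sample the Wigner moments of $\ket{n}$ exactly in a doubled phase space, with number noise of the optimal order $n^{1/3}$.
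\end{abstract}
\end{frontmatter}

\section{Introduction}

Phase-space methods turn the dynamics of many interacting bosons into averages over stochastic trajectories. Their cost depends on the spread of the trajectories, part of which is already present in the initial samples. In the positive-P representation~\cite{DG} one state has many distributions, and the choice among them affects both the sampling error and the appearance of systematic errors~\cite{SS,GGD}. It is therefore natural to ask how narrow an exact initial distribution can be.

Olsen and Bradley~\cite{OB} gave sampling recipes for several common states. For the Fock state $\ket{n}$ they used the canonical positive-P distribution of Ref.~\cite{DG}, and a Gaussian approximation to the Wigner function based on Ref.~\cite{GAF}. Later work has reduced the noise by attaching weights to the trajectories. Complex-P sampling on circles~\cite{Opanchuk,Drummond} is exact and treats number states more efficiently than the canonical distribution, but each occupied mode contributes a complex weight. Matrix phase-space methods~\cite{DDR} use a matrix of weights to encode symmetries. Compact unweighted distributions are known in special cases, such as the four-point distribution of a cat state discussed in Ref.~\cite{DDR}.

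In this article we obtain narrow distributions with no weights and no approximation, together with matching lower bounds.
\begin{enumerate}
\item For $\ket{n}$, $n\ge1$, the number estimator $\Re(\alpha^+\alpha)$ can be sampled with variance below $1$, tending to $2/9$. This improves on the canonical distribution by a factor greater than $n+2$. The total variance of $\alpha^+\alpha$ is below $n+2$, and no distribution has less than $n$ (Sec.~\ref{sec:fock}).
\item The state $\ket{n}$ also has a distribution with $|\alpha|^2=|\alpha^+|^2=n+1$. No bound below $\sqrt{n(n+1)}$ is possible (Sec.~\ref{sec:circle}).
\item Every state with at most $N$ quanta per mode has an explicit distribution with $|\alpha|^2=|\alpha^+|^2=(\sqrt N+1)(\sqrt N+\sqrt2)$ in each mode. For an absolute constant $c>0$ and all large $N$, the bound $N+c\sqrt N$ fails for some state (Secs.~\ref{sec:general} and \ref{sec:many}).
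\item All Wigner moments of $\ket{n}$ can be sampled exactly with number noise of order $n^{1/3}$, and not with noise of smaller order (Sec.~\ref{sec:wigner}).
\end{enumerate}

Several of our tools come from other fields. Positive distributions in a complexified space are known to exist for very general complex weights~\cite{Weingarten,Salcedo,SW}. Contours along which a complex weight becomes positive are called perfect contours in work on the sign problem~\cite{LY}. The operator Poisson kernels used below belong to dilation theory~\cite{SNF,Brehmer}. The new elements are the particular distributions and the sharp bounds. All results are analytic, and we report no simulations.

\section{Phase-space representations}

\subsection{Wigner representation}

Averages over the Wigner function~\cite{Wigner} give symmetrically ordered moments. For $\ket{n}$ this function is
\begin{equation}
W_n(\alpha)=\frac2\pi(-1)^ne^{-2|\alpha|^2}L_n(4|\alpha|^2),
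\end{equation}
which takes negative values when $n\ge1$. One may double the phase space~\cite{Hoffmann}, replacing $\alpha^*$ by an independent variable $\alpha^+$. An exact doubled Wigner distribution is then a probability distribution for which $\av{(\alpha^+)^j\alpha^k}$ equals the corresponding symmetrically ordered moment for all $j,k\ge0$. Throughout, an overline denotes an average over samples and $V$ a variance.

\subsection{Positive-P representation}

We call a probability distribution of $(\alpha,\alpha^+)$ a positive-P distribution for $\hat\rho$ if
\begin{equation}
\av{(\alpha^+)^j\alpha^k}={\rm Tr}\,[\hat\rho\,\hat a^{\dag j}\hat a^k]\qquad\text{for all }j,k\ge0.
\label{eq:def}
\end{equation}
Every distribution constructed below has $\av{e^{t(|\alpha|+|\alpha^+|)}}<\infty$ for all $t$. It therefore also reproduces the characteristic function, which determines the state.

If the support is bounded, Eq.~(\ref{eq:def}) gives the expansion $\hat\rho=\av{\hat\Lambda}$ as an absolutely convergent integral in trace norm, where
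\begin{equation}
\hat\Lambda=e^{-\alpha^+\alpha}e^{\alpha\hat a^\dag}\ket0\bra0e^{\alpha^+\hat a}.
\end{equation}
This follows by expanding the matrix elements of $\hat\Lambda$ in power series and using $\ket0\bra0={:}e^{-\hat a^\dag\hat a}{:}$.

The canonical distribution is sampled as $\alpha=\mu+\gamma$, $\alpha^+=\mu^*-\gamma^*$. Here $\mu$ is drawn from the Q function and $\gamma$ is an independent circular Gaussian with $\av{|\gamma|^2}=1$~\cite{OB}. Its support is unbounded, and $|\bra0\hat\Lambda\ket0|=e^{|\gamma|^2-|\mu|^2}$ has infinite mean.

\section{Representation of quantum states}

For number states we first draw a complex variable $z$ and then set
\begin{equation}
\alpha=\sqrt z\,e^{i\phi},\qquad\alpha^+=\sqrt z\,e^{-i\phi},
\label{eq:phase}
\end{equation}
with $\phi$ independent and uniform on $[0,2\pi)$. The branch of the root is immaterial. All moments with $j\ne k$ vanish, so only the moments of $z=\alpha^+\alpha$ remain to be matched. We take $n\ge1$.

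\subsection{Fock states with minimal noise}
\label{sec:fock}

We begin with the limits that apply to any positive-P distribution for $\ket n$. Equation~(\ref{eq:def}) requires
\begin{equation}
\av{z^k}=(n)_k\equiv n(n-1)\cdots(n-k+1).
\label{eq:falling}
\end{equation}
Write $z=n+x+iy$, so that $n+x$ is the usual estimator of the particle number. From Eq.~(\ref{eq:falling}), $\av x=\av y=0$ and
\begin{equation}
\av{(z-n)^2}=-n,\qquad\av{(z-n)^3}=2n,\qquad\av{(z-n)^4}=3n^2-6n.
\end{equation}
It follows that
\begin{equation}
\av{|z-n|^2}=n+2V(x)\ge n,\qquad\av{|z-n|^4}\ge3n^2-6n.
\label{eq:lower}
\end{equation}
The third moment gives $\av{x(x^2-3y^2)}=2n$, and $x^2-3y^2=2\Re(z-n)^2-|z-n|^2$. Both $\Re(z-n)^2$ and $|z-n|^2$ have variance at most $\av{|z-n|^4}-n^2$. When this is finite, the Cauchy--Schwarz inequality therefore gives
\begin{equation}
V(x)\left(\av{|z-n|^4}-n^2\right)\ge\frac{4n^2}{9}.
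\label{eq:tradeoff}
\end{equation}
Thus distributions with the smallest possible fourth moment, $3n^2$ to leading order, have $V(x)\ge2/9-o(1)$.

The canonical distribution is far from these limits. It has $n+x=|\mu|^2-|\gamma|^2$, where $|\mu|^2$ is Gamma distributed with variance $n+1$. Hence
\begin{equation}
V(x)=n+2,\qquad\av{|z-n|^2}=3n+4\qquad\text{(canonical)}.
\end{equation}

We will now construct a distribution with
\begin{equation}
V(x)<1,\qquad\av{|z-n|^2}<n+2\qquad\text{for every }n\ge1,
\label{eq:main1}
\end{equation}
and
\begin{equation}
V(x)\to\frac29,\qquad n^{-2}\,\av{|z-n|^4}\to3\qquad\text{as }n\to\infty.
\label{eq:main2}
\end{equation}
It attains all three bounds in Eqs.~(\ref{eq:lower}) and (\ref{eq:tradeoff}) asymptotically.

\paragraph*{The contour.}
As in the complex-P method, we start from Cauchy's formula
\begin{equation}
(n)_k=\frac{n!}{2\pi i}\oint z^k\,\frac{e^z}{z^{n+1}}\,dz.
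\label{eq:cauchy}
\end{equation}
We choose the contour so that the whole weight, including $dz$, is positive. Consider
\begin{equation}
z(\theta)=r(\theta)e^{i\theta},\qquad r(\theta)=[n+s(\theta)]\frac{\theta}{\sin\theta},\qquad|\theta|<\pi.
\label{eq:contour}
\end{equation}
With $s=0$ this is the classical steepest-descent path for the reciprocal Gamma function~\cite{Temme}, on which $dz/z$ still has a varying phase. We cancel that phase by requiring
\begin{equation}
\frac{ds}{d\theta}=(n+s)\left[\tan(s\theta)-L(\theta)\right],\qquad L(\theta)=\frac1\theta-\cot\theta.
\label{eq:ode}
\end{equation}

This equation has a unique solution with $1/3\le s\le1/2$ on $[0,\pi)$. To see this, compare the series
\begin{equation}
L(\theta)=\sum_{m\ge1}c_m\theta^{2m-1},\qquad\tan\theta=\sum_{m\ge1}(4^m-1)c_m\theta^{2m-1},
\end{equation}
where $c_m=2\zeta(2m)/\pi^{2m}$. We have $2^{2m-1}<4^m-1\le3^{2m-1}$, with equality only for $m=1$. Therefore
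\begin{equation}
\tan(\theta/3)<L(\theta)<\tan(\theta/2),\qquad0<\theta<\pi.
\end{equation}
So $ds/d\theta$ is negative at $s=1/3$ and positive at $s=1/2$, and a solution integrated towards smaller $\theta$ cannot leave this strip. Start solutions in the strip at points approaching $\theta=\pi$. A subsequence of their values at $\theta=0$ converges, and by continuous dependence on initial data the limit gives a solution in the strip on all of $[0,\pi)$. We extend it as an even function, which still solves Eq.~(\ref{eq:ode}).

For uniqueness, note first that Eq.~(\ref{eq:ode}) is equivalent to
\begin{equation}
\frac{d\ln r}{d\theta}=\tan(s\theta).
\label{eq:logr}
\end{equation}
If $s_1<s_2$ are two solutions in the strip, then $D=\ln[(n+s_2)/(n+s_1)]$ obeys
\begin{equation}
\frac{dD}{d\theta}\ge n\theta\sec^2(s_1\theta)\,D.
\label{eq:contract}
\end{equation}
Since $r\to\infty$ as $\theta\to\pi$, Eq.~(\ref{eq:logr}) shows that the integral of $\tan(s_1\theta)$ diverges, and hence so does that of $\sec^2(s_1\theta)$. Then $D$ would be unbounded, which is impossible. The whole family of backward solutions therefore converges to $s$, and Eq.~(\ref{eq:contract}) shows that errors shrink under backward integration.

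\paragraph*{The distribution.}
On the contour $\Im z=(n+s)\theta$, so $e^zz^{-n}$ has phase $s\theta$. By Eq.~(\ref{eq:logr}),
\begin{equation}
\frac{dz}{z}=[\tan(s\theta)+i]\,d\theta=\frac{ie^{-is\theta}}{\cos(s\theta)}\,d\theta.
\end{equation}
The two phases cancel, leaving
\begin{equation}
\frac{n!}{2\pi i}\frac{e^z}{z^{n+1}}\,dz=p(\theta)\,d\theta,\qquad
p(\theta)=\frac{n!}{2\pi}\frac{e^{r\cos\theta}}{r^n\cos(s\theta)}>0.
\label{eq:p}
\end{equation}
At both ends of the contour $\Re z\to-\infty$ while $\Im z$ stays bounded. It can therefore be closed by a vertical segment whose contribution vanishes in the limit, and it then winds once around the origin. Equation~(\ref{eq:cauchy}) gives $\int z^kp\,d\theta=(n)_k$ for all $k\ge0$. Thus $p$ is a probability density, and Eqs.~(\ref{eq:phase}), (\ref{eq:contour}) and (\ref{eq:p}) represent $\ket n$ exactly.

\paragraph*{The noise.}
On the contour,
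\begin{equation}
x=s-(n+s)\theta L(\theta)\le\frac12-\frac{n\theta^2}{3},\qquad y=(n+s)\theta.
\label{eq:xy}
\end{equation}
Put $\sinc u=(\sin u)/u$ and $B_n=n!\,e^n/[2\pi(n+1/3)^n]$. Using $\cos(s\theta)\ge\cos(\theta/2)$ and $\sinc\theta=\cos(\theta/2)\sinc(\theta/2)$, we find
\begin{equation}
p\le B_ne^x\cos^{n-1}(\theta/2)\sinc^n(\theta/2)\le B_ne^xe^{-(4n-3)\theta^2/24}.
\label{eq:pbound}
\end{equation}
The last step uses $\cos u\le e^{-u^2/2}$ and $\sinc u\le e^{-u^2/6}$ for $|u|\le\pi/2$. In particular, $\av{e^{|z|/2}}$ is finite.

For $x\le1/2$ we have $x^2e^x\le4e^{-2}$. When $n\ge2$, Stirling's bound gives
\begin{equation}
B_n\le\frac{36}{49}e^{1/24}\sqrt{\frac n{2\pi}}<0.766\sqrt{\frac n{2\pi}},
\label{eq:Bn}
\end{equation}
so that
\begin{equation}
V(x)\le4e^{-2}\times0.766\sqrt{\frac{12n}{4n-3}}<0.91.
\end{equation}
When $n=1$, the first bound in Eq.~(\ref{eq:pbound}) gives
\begin{equation}
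V(x)\le4e^{-2}\times\frac{3e}{8\pi}\times4\,{\rm Si}(\pi/2)<0.97,
\end{equation}
since ${\rm Si}(\pi/2)<1.372$. Together with Eq.~(\ref{eq:lower}), this proves Eq.~(\ref{eq:main1}).

For large $n$, set $\theta=\eta/\sqrt n$ and $\sigma=s-1/3$. On bounded intervals of $\eta$, Eq.~(\ref{eq:ode}) reads $d\sigma/d\eta=\eta\sigma+O(1/n)$, so
\begin{equation}
\sigma(\eta)=\sigma(0)e^{\eta^2/2}+O(1/n).
\end{equation}
As $0\le\sigma\le1/6$ on every such interval, $\sigma(0)\to0$, and hence $s\to1/3$ at each fixed $\eta$. Equations~(\ref{eq:p}) and (\ref{eq:xy}) now give
\begin{equation}
x\to\frac{1-\eta^2}{3},\qquad\frac y{\sqrt n}\to\eta,\qquad\frac p{\sqrt n}\to\frac{e^{-\eta^2/2}}{\sqrt{2\pi}}.
\end{equation}
Each $|x|^ke^x$ is bounded for $x\le1/2$, so Eq.~(\ref{eq:pbound}) supplies a Gaussian majorant. By dominated convergence, all joint moments of $x$ and $y/\sqrt n$ converge to those of the limit. Since $V(\eta^2)=2$ and $\av{\eta^4}=3$, this proves Eq.~(\ref{eq:main2}).

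The gain extends to intensity correlations of any fixed order $k$. Expanding $(n+x+iy)^k$ gives $n^{1-k}(\Re z^k-n^k)\to kx-\binom k2\eta^2$, and so
\begin{equation}
V(\Re z^k)\sim\frac{k^2(3k-1)^2}{18}\,n^{2k-2}.
\end{equation}
The same expansion for the canonical distribution, where $x$ is of order $\sqrt n$, gives $k^2n^{2k-1}$.

\paragraph*{Sampling.}
The function $s$ is computed once for each $n$, after which only Gaussian and uniform random numbers are needed. By Eqs.~(\ref{eq:xy}) and (\ref{eq:pbound}),
\begin{equation}
p(\theta)\le q(\theta)\equiv B_ne^{1/2}e^{-(n-1/4)\theta^2/2}.
\end{equation}
We draw $\theta$ from a centred Gaussian of variance $1/(n-1/4)$, reject it if $|\theta|\ge\pi$, and otherwise accept it with probability $p/q$. The mean number of trials is $B_ne^{1/2}\sqrt{2\pi/(n-1/4)}$. By Eq.~(\ref{eq:Bn}) and $B_1=3e/8\pi$, this is below $1.6$ for all $n$.

\subsection{Fock states with bounded amplitudes}
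\label{sec:circle}

The contour above has an exponentially small tail along negative $\Re z$. If bounded samples are preferred, we may take $z=(n+1)e^{i\theta}$ with density
\begin{equation}
p_{\rm c}(\theta)=\frac1{2\pi}\left[1+2\sum_{k=1}^n\frac{(n)_k}{(n+1)^k}\cos k\theta\right].
\label{eq:circle}
\end{equation}
This satisfies Eq.~(\ref{eq:falling}) by inspection, so we need only show that it is non-negative.

Divide $\ket n$ equally between two auxiliary modes, giving the state $(\hat b^\dag+\hat c^\dag)^n\ket0/\sqrt{2^nn!}$. In this state $Z=2\hat b^\dag\hat c$ has moments $\langle Z^k\rangle=(n)_k$. On the subspace with $n$ quanta, $Z$ is nilpotent and
\begin{equation}
Z^\dag Z=4(\hat n_b+1)\hat n_c\le(n+1)^2.
\end{equation}
With $C=e^{-i\theta}Z/(n+1)$, the quantity $2\pi p_{\rm c}$ is therefore the expectation value of
\begin{equation}
(1-C)^{-1}+(1-C^\dag)^{-1}-1=(1-C^\dag)^{-1}(1-C^\dag C)(1-C)^{-1}\ge0.
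\end{equation}

This distribution has $V(x)=(n+1)/2$. Conversely, if any distribution for $\ket n$ has $|\alpha|^2,|\alpha^+|^2\le R$, then Eq.~(\ref{eq:lower}) gives $R^2\ge\av{|z|^2}\ge n^2+n$. The value $n+1$ is thus within $0.6$ of the optimum.

\subsection{Arbitrary states with at most $N$ quanta}
\label{sec:general}

We now allow any density matrix on the span of $\ket0,\dots,\ket N$, with $N\ge1$. We will give a positive-P distribution on the torus
\begin{equation}
|\alpha|^2=|\alpha^+|^2=R,\qquad R=(\sqrt N+1)(\sqrt N+\sqrt2).
\label{eq:R}
\end{equation}
Like the canonical distribution~\cite{BCM}, it is the outcome distribution of a measurement which does not depend on the state.

\paragraph*{Commuting operators.}
The first step is to replace $\hat a^\dag$ and $\hat a$ by commuting operators of nearly the same norm. Let $\kappa=1+\sqrt{2N}$, and take an auxiliary space with orthonormal basis $\ket{l,m}$, where $0\le l\le N$ and $m\ge l$. Put
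\begin{equation}
g_m=\min(m,N)+\kappa,\qquad h_l=l(l+\kappa-1),
\end{equation}
and define
\begin{equation}
S\ket{l,m}=\sqrt{g_{m+1}}\,\ket{l,m+1},\qquad T\ket{l,m}=\sqrt{h_l/g_m}\,\ket{l-1,m-1}.
\end{equation}
Both $ST$ and $TS$ send $\ket{l,m}$ to $\sqrt{h_l}\,\ket{l-1,m}$, so $S$ and $T$ commute. Also $g_m\le N+\kappa$ and $h_l/g_m\le l\le N$.

We embed the physical states by
\begin{equation}
J\ket n=\sum_{l=0}^n\left[\frac{\kappa\,n!\,\Gamma(l+\kappa)}{l!\,\Gamma(n+\kappa+1)}\right]^{1/2}\ket{l,n},\qquad0\le n\le N.
\end{equation}
For $0\le m,n\le N$ and all $j,k\ge0$, we then have
\begin{equation}
\bra mJ^\dag S^jT^kJ\ket n=\frac{\kappa}{\kappa+k}\,\bra m\hat a^{\dag j}\hat a^k\ket n.
\label{eq:embed}
\end{equation}
Indeed, both sides vanish unless $k\le n$ and $m=n-k+j$. In that case $S^jT^k$ takes $\ket{l,n}$, for $l\ge k$, to $\ket{l-k,m}$ with amplitude
\begin{equation}
\left[\frac{l!\,\Gamma(l+\kappa)}{(l-k)!\,\Gamma(l-k+\kappa)}\,\frac{\Gamma(m+\kappa+1)}{\Gamma(n+\kappa+1)}\right]^{1/2}.
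\end{equation}
The left side of Eq.~(\ref{eq:embed}) is therefore
\begin{equation}
\frac{\kappa\sqrt{m!\,n!}}{\Gamma(n+\kappa+1)}\sum_{l=k}^n\frac{\Gamma(l+\kappa)}{(l-k)!}=\frac{\kappa}{\kappa+k}\frac{\sqrt{m!\,n!}}{(n-k)!},
\end{equation}
as required. Here we used $\sum_{i=0}^{q}\Gamma(i+b)/i!=\Gamma(q+b+1)/(b\,q!)$, which follows by induction on $q$. The case $j=k=0$ shows that $J$ is an isometry.

\paragraph*{The measurement.}
Let $R'=N+\sqrt N$, $A=S/\sqrt R$ and $B=T/\sqrt{R'}$. Both $A$ and $B$ have norm less than one. Following the theory of regular dilations~\cite{SNF,Brehmer}, we form
\begin{equation}
\Delta=1-A^\dag A-B^\dag B+(AB)^\dag AB.
\end{equation}
This operator is diagonal, with entries
\begin{equation}
\Delta_{lm}=\frac1R\left[(R-g_{m+1})-\frac{h_l}{R'g_m}(R-g_m)\right].
\end{equation}
Since $R-g_{m+1}\ge\sqrt N+\sqrt2-1>\sqrt N$ and $g_{m+1}-g_m\le1$, we have
\begin{equation}
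R-g_m\le(1+N^{-1/2})(R-g_{m+1}).
\end{equation}
Also $h_l/(R'g_m)\le(1+N^{-1/2})^{-1}$, so $\Delta\ge0$. We may therefore define the positive operators
\begin{equation}
F(\phi,\psi)=\frac{J^\dag G^\dag\Delta\,GJ}{4\pi^2},\qquad G=(1-e^{-i\phi}A)^{-1}(1-e^{-i\psi}B)^{-1}.
\label{eq:F}
\end{equation}
Expand $G$ in its norm-convergent geometric series. Because $A$ and $B$ commute, the sum $\sum_{p,q\ge0}(A^pB^q)^\dag\Delta A^pB^q$ telescopes to the identity. For $j,k\ge0$ this gives
\begin{align}
\iint e^{i(j\phi+k\psi)}F\,d\phi\,d\psi&=J^\dag A^jB^kJ,\label{eq:Fmom}\\
\iint e^{i(j\phi-k\psi)}F\,d\phi\,d\psi&=J^\dag B^{\dag k}A^jJ.
\end{align}
These matrices and their adjoints are all the Fourier coefficients of $F$, and they vanish when $j$ or $k$ exceeds $N$. Hence ${\rm Tr}[\hat\rho F]$ is a probability density, and it is an explicit trigonometric polynomial of degree at most $N$ in each angle.

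\paragraph*{Sampling.}
It remains to remove the factor $\kappa/(\kappa+k)$ in Eq.~(\ref{eq:embed}). Let $\lambda=\sqrt{R'/R}$, for which $(1+\lambda^2)/(1-\lambda^2)=\kappa$. For $k\ge0$,
\begin{equation}
\sum_{j=-\infty}^\infty\lambda^{|j|+|k-j|}=\lambda^k(k+\kappa).
\end{equation}
An angle $\xi$ with density proportional to $|1-\lambda e^{i\xi}|^{-4}$ thus has $\av{e^{ik\xi}}=\lambda^k(\kappa+k)/\kappa$. We draw $(\phi,\psi)$ from ${\rm Tr}[\hat\rho F]$, draw $\xi$ independently, and set
\begin{equation}
\alpha^+=\sqrt R\,e^{i\phi},\qquad\alpha=\sqrt R\,e^{i(\psi+\xi)}.
\end{equation}
Equations~(\ref{eq:embed}) and (\ref{eq:Fmom}) then give Eq.~(\ref{eq:def}) for all $j$ and $k$.

\paragraph*{The excess $\sqrt N$ is necessary.}
One might expect from Sec.~\ref{sec:circle} that $N+O(1)$ would always suffice. We now show that there is a constant $c>0$ such that, for all large $N$, some superposition of two number states with at most $N$ quanta has no distribution within $|\alpha|^2,|\alpha^+|^2\le R_c\equiv N+c\sqrt N$.

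Take $d=\lfloor\epsilon\sqrt N\rfloor$, with $\epsilon>0$ to be chosen, and put $u=(\alpha^+/\sqrt{R_c})^d$, $v=(\alpha/\sqrt{R_c})^d$ and $w=uv$. Consider the polynomial
\begin{equation}
f=6-8w+2w^2+\tfrac12(u+v)(2-3w+w^2).
\end{equation}
For $u=e^{i(\omega+\chi)}$ and $v=e^{i(\omega-\chi)}$,
\begin{equation}
\Re f=16\sin^4\omega\,(1+\cos\chi\cos\omega)\ge0.
\end{equation}
By the minimum principle in each variable, $\Re f\ge0$ whenever $|u|,|v|\le1$. The normally ordered operator $\hat f$ corresponding to $f$ is Hermitian. Any state with a distribution in this region must therefore have $\langle\hat f\rangle\ge0$.

Let $E_k=(N)_{kd}/R_c^{kd}$. On the span of $\ket N$ and $\ket{N-d}$, the matrix of $\hat f$ has entries
\begin{align}
\bra N\hat f\ket N&=6-8E_1+2E_2,\nonumber\\
\bra{N-d}\hat f\ket{N-d}&=(6E_1-8E_2+2E_3)/E_1,\\
\bra{N-d}\hat f\ket N&=(2E_1-3E_2+E_3)/(2\sqrt{E_1}).\nonumber
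\end{align}
As $N\to\infty$, $E_k\to\exp(-k^2t-kc\epsilon)$, where $t=\epsilon^2/2$. For $c=0$ the three limiting entries are $12t^2+O(t^3)$, $8t+O(t^2)$ and $t/2+O(t^2)$. The limiting determinant is then $-t^2/4+O(t^3)$.

Fix $\epsilon$ small enough that this is negative. By continuity it remains negative for some $c>0$, and so the determinant itself is negative for all large $N$. The eigenvector with negative eigenvalue is the required superposition.

\subsection{Fock states in the Wigner representation}
\label{sec:wigner}

Let $\nu=n+1/2$, and let $\mu_k$ be the $k$th moment of $|\alpha|^2-\nu$ under $W_n$. The Laplace transform of the Laguerre polynomial gives
\begin{equation}
M(t)\equiv\sum_{k\ge0}\frac{\mu_kt^k}{k!}=e^{-\nu t}\frac{(1+t/2)^n}{(1-t/2)^{n+1}}.
\end{equation}
This satisfies $(4-t^2)M'=(t+\nu t^2)M$, so that
\begin{equation}
4\mu_{k+1}=k^2\mu_{k-1}+\nu k(k-1)\mu_{k-2},\qquad\mu_0=1,\quad\mu_1=0.
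\label{eq:rec}
\end{equation}
In particular $\mu_2=1/4$, $\mu_3=\nu/2$ and $\mu_4=9/16$. Since $\nu>1$, induction gives $0\le\mu_k\le k!\,\nu^{k/3}$.

The Gaussian approximation of Refs.~\cite{OB,GAF} matches $\mu_1$ and $\mu_2$ but has zero third central moment. No probability distribution on the ordinary phase space can match the first four. For a real variable, the Cauchy--Schwarz inequality would require $\mu_3^2\le\mu_2(\mu_4-\mu_2^2)=1/8$, whereas $\mu_3\ge3/4$.

In the doubled phase space, an exact distribution can be obtained by adding $\zeta$ and $\zeta^*$ to positive-P samples of $\alpha$ and $\alpha^+$, where $\zeta$ is a circular Gaussian with $\av{|\zeta|^2}=1/2$. The resulting term $\alpha^+\zeta+\alpha\zeta^*$ in $z$ has mean square modulus at least $\av{|\alpha^+\alpha|}\ge n$. This method therefore spreads $z$ over a range of at least $\sqrt n$.

We can do better by assigning each central moment to its own circle, using the freedom in the Fourier modes that underlies Refs.~\cite{Weingarten,Salcedo,SW}. Draw an integer $K\ge2$ with probability $2^{1-K}$. Then draw $\theta$ with density $(1+\cos K\theta)/2\pi$, and use Eq.~(\ref{eq:phase}) with
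\begin{equation}
z=\nu+2\mu_K^{1/K}e^{i\theta}.
\end{equation}
Given $K$, the average of $e^{ik\theta}$ for $k\ge1$ is $\delta_{kK}/2$. Hence $\av z=\nu$ and, for $k\ge2$,
\begin{equation}
\av{(z-\nu)^k}=2^{1-k}\times2^k\mu_k\times\tfrac12=\mu_k,
\end{equation}
so every symmetrically ordered moment is exact. The bound on $\mu_k$ gives $|z-\nu|\le2K\nu^{1/3}$. For each $p\ge3$ we therefore have
\begin{equation}
\left(\frac\nu2\right)^{p/3}\le\av{|z-\nu|^p}\le\nu^{p/3}\sum_{K\ge2}2^{1-K}(2K)^p.
\end{equation}
The lower bound follows from $\mu_3=\nu/2$ and H\"older's inequality, and it holds for every exact distribution. The order $n^{1/3}$ is thus optimal in all these norms. We have not optimised the constant, so the advantage is for large $n$.

\subsection{Many-body states}
\label{sec:many}

For a product of number states, such as an ideal Mott insulator, each mode may be sampled independently by any of these methods. The initial variance of a local observable then does not depend on the number of modes.

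This is the advantage over the complex-P method of Refs.~\cite{Opanchuk,Drummond}, which is already efficient for a single mode. On a circle $|z|=r$, that method assigns a weight of constant modulus $\Omega=n!\,I_0(r)/r^n$. The weight has mean one and a varying phase, so $\Omega>1$ for every $r$. For $m$ equally occupied modes, the weighted number estimator for one of them has mean square modulus $r^2\Omega^{2m}$, which grows exponentially with $m$. The full weight must in general be retained once the modes are coupled. With Sec.~\ref{sec:fock} the corresponding quantity is below $n^2+n+2$ for every $m$.

Entangled states are covered by Sec.~\ref{sec:general}, because $F$ is a positive operator. Suppose that mode $i$ contains at most $N_i$ quanta, and let $F_i$ be the operator of Eq.~(\ref{eq:F}) for that mode. Then ${\rm Tr}[\hat\rho\bigotimes_iF_i(\phi_i,\psi_i)]$ is a probability density for any joint state $\hat\rho$. We add an independent angle $\xi_i$ in each mode, and Eqs.~(\ref{eq:embed}) and (\ref{eq:Fmom}) applied to each tensor factor reproduce all normally ordered correlations. The bound in Eq.~(\ref{eq:R}) thus holds mode by mode, however many modes there are. The cost of evaluating the joint density depends, of course, on how $\hat\rho$ is specified.

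\section{Conclusions}

We have shown that most of the number noise in canonical Fock-state sampling can be removed without weights or approximation. The variance of the number estimator falls from $n+2$ to below $1$, and the remaining noise is asymptotically as small as the moments allow. The smallest bound on $|\alpha|^2$ and $|\alpha^+|^2$ is $n+O(1)$ for a Fock state, and $N+\Theta(\sqrt N)$ for the class of all states with at most $N$ quanta. Exact Wigner sampling of a Fock state has optimal number noise of order $n^{1/3}$.

These statements concern initial conditions. The variance reduction applies to number observables, and the bounded distributions are designed for small support rather than small variance. Nonlinear evolution adds its own noise and may produce boundary terms~\cite{GGD}, and exact Wigner initial conditions do not remove the error of truncating the equations of motion. How much of the gain survives in a given interacting system remains to be studied.

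\end{document}
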